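\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\td}{\operatorname{trdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The number of critical eigenvalues of scalar linear delay-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buono and LeBlanc showed that any $n$ nonresonant pairs of imaginary numbers
are eigenvalues of a scalar delay-differential equation with $n$ delays, and
they expected $n$ to be an upper bound. We show that the true number depends
on the arithmetic of the delays. For almost every choice of $n$ delays, the
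largest number of pairs of imaginary eigenvalues, over all coefficients, is
exactly $n$. For a dense set of delays it is at least $2^{n-2}$. This
exponential growth occurs even at the onset of instability: we give an
explicit equation, with an undelayed term and $n$ delayed terms, which has
$2^n$ simple imaginary eigenvalues and all other eigenvalues in the left
half-plane. The number $2^n$ is optimal near the region of delay-independent
stability. The expected bound also fails without resonance, since $n$ delays
can produce $2n-2$ rationally independent frequencies. Finally, assuming
Schanuel's conjecture, we bound the number of imaginary eigenvalues in terms
of $n$ for all delays.
\end{abstract}

\section{Introduction and Background}

Scalar delay-differential equations (DDEs) with several delays describe a
quantity regulated by several feedback loops, a common situation in
physiology~\cite{BC94} and population dynamics~\cite{Kuang}. At an
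equilibrium, the linear part of such a model is
\begin{equation}\label{dde}
\dot x(t)=\sum_{j=1}^n a_j\,x(t-\tau_j),
\end{equation}
and its eigenvalues are the zeros of
\[
\Delta(\lambda)=\lambda-\sum_{j=1}^n a_je^{-\lambda\tau_j}.
\]
The eigenvalues on the imaginary axis are called critical. They determine the
dimension of the centre manifold, and so they limit the local bifurcations of
the model~\cite{HL}. One would like to know how many there can be when only
the number of delays is given.

One delay allows at most one pair of critical eigenvalues~\cite{Hayes}, and
B\'elair and Campbell~\cite{BC94} found two pairs with two delays. A bound of
P\'olya and Szeg\H{o}~\cite{PS} shows that each eigenvalue has multiplicity
at most $n+1$; see~\cite{MBN} for its use in control theory. That bound counts
zeros in horizontal strips, and it gives no estimate in terms of $n$ alone on
a vertical line. Following the realization results of~\cite{FM,CL}, Buono and
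LeBlanc~\cite{BL} proved that if $\omega_1,\dots,\omega_n>0$ are nonresonant,
that is, linearly independent over $\Q$, then some equation~(\ref{dde}) has
the eigenvalues $\pm i\omega_1,\dots,\pm i\omega_n$. Their first open problem
asks whether $n$ is an upper bound, and they considered this likely. They also
asked whether multiple Hopf points can be placed on the boundary of the
stability region, where the centre manifold is attracting.

Our first result, Theorem~\ref{thm:exp}, shows that the number of critical
eigenvalues can be exponential in the number of delays, even on this boundary.
We write down an equation with an undelayed term and $n$ delayed negative
feedback terms whose spectrum consists of $2^n$ simple imaginary eigenvalues
and of eigenvalues with negative real part. Thus $2^{n-1}$ Hopf bifurcations
can take place simultaneously, as the equilibrium loses stability, in a family
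with only $2n+1$ parameters. The delays are built from a variant of
Sylvester's sequence~\cite{Sylvester}. Theorem~\ref{thm:parity} shows that
$2^n$ is the exact maximum on the part of the stability boundary which is near
the region of delay-independent stability. Its proof adapts a parity argument
from the geometry of numbers, see for instance~\cite{Doignon}.

Our second main result, Theorem~\ref{thm:generic}, says that the expectation of
Buono and LeBlanc is nevertheless correct almost everywhere. For delays outside
a set of measure zero, the maximum number of pairs of critical eigenvalues,
resonant or not, is exactly $n$. Also, almost no set of $n+1$ frequencies can
be realized with $n$ delays, so the realization theorem of~\cite{BL} is
optimal. The coefficients are arbitrary in these statements, and the first
result shows that counting equations and parameters can give the wrong answer.
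We use Ax's theorem on functional transcendence~\cite{Ax}, which was applied to
generic exponents in~\cite{BKW}, together with a version of the classical
trisecant lemma.

We then study the exceptional delays. Theorem~\ref{thm:nonres} gives, for every
$n\geq3$, an equation with $n$ delays and $2n-2$ nonresonant pairs. So the bound
$n$ fails even if resonances are excluded. Theorem~\ref{thm:upper} bounds the
number of critical frequencies in terms of $n$ and of their rank over $\Q$, and
in terms of $n$ alone if Schanuel's conjecture holds. This last statement is
the only conditional result of the paper. Critical eigenvalues are common zeros
of $\Delta(\lambda)$ and $\Delta(-\lambda)$, and its proof follows the strategy
by which D'Aquino, Macintyre and Terzo~\cite{DMT} derived Shapiro's conjecture
on common zeros of exponential sums from Schanuel's conjecture; see
also~\cite{DE}. Those works concern finiteness, which is automatic here. Our
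concern is uniformity in the coefficients and the delays.

Section~\ref{sec:count} contains the exponential example, the proof of its
optimality and the statement of Theorem~\ref{thm:generic}. Exceptional delays
are treated in Section~\ref{sec:exceptional}, and Theorem~\ref{thm:generic} is
proved in Section~\ref{sec:proof}. The last section lists some questions which
remain open.

\section{Counting theorems}\label{sec:count}

In~(\ref{dde}), the coefficients are real and the delays are distinct and
nonnegative. We write $\R_+=(0,\infty)$. A number $\omega>0$ is a {\em critical
frequency} if $\Delta(i\omega)=0$, that is, if
\begin{equation}\label{reim}
\sum_{j=1}^n a_j\cos\omega\tau_j=0,\qquad
\sum_{j=1}^n a_j\sin\omega\tau_j=-\omega .
\end{equation}
Each equation has finitely many critical frequencies, since they are bounded by
$\sum|a_j|$. For $\tau=(\tau_1,\dots,\tau_n)$, let $N(\tau)$ be the supremum of
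their number over all $a\in\R^n$. Rescaling time shows that $N(s\tau)=N(\tau)$
for $s>0$.

We begin with equations which have an undelayed term and $n$ positive delays,
\begin{equation}\label{damped}
\dot x(t)=-c_0\,x(t)-\sum_{j=1}^n c_j\,x(t-\tau_j),\qquad
\Delta(\lambda)=\lambda+c_0+\sum_{j=1}^nc_je^{-\lambda\tau_j}.
\end{equation}
Define the odd integers $7,15,211,44311,\dots$ by
\[
p_1=7,\qquad p_{j+1}=2p_1\cdots p_j+1,
\]
and let $q_1=6$ and $q_j=2$ for $j\geq2$. For a given $n\geq1$, put
\[
P=p_1\cdots p_n,\qquad w_j=P/p_j,\qquad \theta_j=\pi/p_j .
\]
Induction on $n$ gives
\begin{equation}\label{sylvester}
\sum_{j=1}^n\frac{q_j}{p_j}=1-\frac1P .
\end{equation}
We shall use the open convex sector $\Sigma=\{z\in\C:|\im z|<\re z\}$. Note that
$\re(z/z')>0$ whenever $z\in\overline\Sigma\setminus\{0\}$ and $z'\in\Sigma$.

\begin{theorem}\label{thm:exp}
Consider equation~(\ref{damped}) with
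\[
\tau_j=q_j\theta_j,\qquad c_j=\frac{w_j}{\sin\theta_j}\quad(1\leq j\leq n),
\qquad c_0=\sum_{j=1}^nc_j\cos\theta_j .
\]
The $2^n$ numbers $i(\pm w_1\pm w_2\pm\cdots\pm w_n)$ are distinct, nonzero,
simple eigenvalues. Every other eigenvalue has negative real part.
\end{theorem}

\begin{proof}
Let $u_1,\dots,u_n$ be odd integers and let $\nu=\sum u_jw_j$.
By~(\ref{sylvester}) we have $\sum q_jw_j=P-1$. Since $p_j$ divides $w_l$ for
$l\neq j$, it follows that $q_jw_j\equiv-1$ and
\begin{equation}\label{congruence}
q_j\nu+u_j\equiv0\pmod{p_j}.
\end{equation}
The left side is odd, so it is an odd multiple of $p_j$. Hence
$e^{-i\nu\tau_j}=-e^{iu_j\theta_j}$ and
\begin{equation}\label{lattice}
\Delta(i\nu)=\sum_{j=1}^nc_jd_j(u_j),\qquad
d_j(s):=\cos\theta_j+is\sin\theta_j-e^{is\theta_j}.
\end{equation}
As $d_j(\pm1)=0$, each $u\in\{\pm1\}^n$ gives an eigenvalue $i\nu$. These
eigenvalues are distinct and nonzero by~(\ref{congruence}). They are simple
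because
\begin{equation}\label{simple}
\Delta'(i\nu)=1+\sum_{j=1}^nc_j\tau_je^{iu_j\theta_j}\in\Sigma .
\end{equation}

To treat the rest of the spectrum, put $h_j=\theta_j/\sin\theta_j\geq1$, so that
$c_j=Ph_j/\pi$, and
\[
\kappa=\sum_{j=1}^nh_j(1-\cos\theta_j)=\sum_{j=1}^n\theta_j\tan\frac{\theta_j}2 .
\]
We have $\tan s\leq1.02\,s$ on $[0,\pi/14]$ and $\sum p_j^{-2}<1/40$. Also
$h_j\cos\theta_j\leq1$. Therefore
\begin{equation}\label{kappa}
\kappa<0.13<1-\cos\frac\pi6,\qquad \sum_{j=1}^n(h_j-1)\leq\kappa,\qquad
\sum_{j=1}^nc_j-c_0=\frac{P\kappa}{\pi}.
\end{equation}

Let $\lambda=\sigma+i\omega$ be an eigenvalue with $\sigma\geq0$. Write
$e^{-\lambda\tau_j}=-\rho_je^{i\varphi_j}$, with $0<\rho_j\leq1$ and
$\varphi_j\in(-\pi,\pi]$. Then
\begin{equation}\label{phases}
\lambda+c_0=\sum_{j=1}^nc_j\rho_je^{i\varphi_j},\qquad
\omega\tau_j+\varphi_j=\pi m_j,
\end{equation}
where the $m_j$ are odd integers. The real part of the first equation
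and~(\ref{kappa}) give
\begin{equation}\label{small}
\sum_{j=1}^n(1-\rho_j\cos\varphi_j)\leq\kappa,\qquad\mbox{and so}\qquad
|\varphi_j|<\frac\pi6 .
\end{equation}

We now find a point of the form used in~(\ref{lattice}) whose imaginary part is
close to $\omega$. Set
\[
\nu=\sum_{j=1}^nm_j,\qquad u_j=p_jm_j-q_j\nu,\qquad \xi=\omega-\nu .
\]
The $u_j$ are odd, $\sum u_jw_j=P\nu-(P-1)\nu=\nu$, and
\[
u_j\theta_j=\pi m_j-\nu\tau_j=\varphi_j+\xi\tau_j .
\]
Sum the second equation of~(\ref{phases}) over $j$, using
$\sum\tau_j=\pi(1-1/P)$, and then use the imaginary part of the first equation.
This gives
\[
\pi\xi=\frac{\pi\omega}P-\sum_{j=1}^n\varphi_j
=\sum_{j=1}^n(h_j\rho_j\sin\varphi_j-\varphi_j).
\]
Since $|\varphi_j|\cos\varphi_j\leq|\sin\varphi_j|\leq|\varphi_j|$, the $j$th term
has modulus at most $|\varphi_j|\,[(h_j-1)+(1-\rho_j\cos\varphi_j)]$.
By~(\ref{kappa}) and~(\ref{small}), $\pi|\xi|\leq2\kappa\pi/6$. As $\tau_j<\pi$,
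we obtain
\begin{equation}\label{ubound}
|u_j\theta_j|<(1+2\kappa)\frac\pi6<\frac\pi4 .
\end{equation}

When $z$ runs along the segment from $i\nu$ to $\lambda$, the argument of
$-e^{-z\tau_j}$ varies linearly from $u_j\theta_j$ to $\varphi_j$. So
$\Delta'(z)\in\Sigma$ on this segment, and its mean value $M$ satisfies
\begin{equation}\label{mean}
0=\Delta(\lambda)=\Delta(i\nu)+(\lambda-i\nu)M,\qquad M\in\Sigma .
\end{equation}
For $1\leq s\leq\pi/(4\theta_j)$, the derivative
\[
d_j'(s)=\theta_j\sin s\theta_j+i(\sin\theta_j-\theta_j\cos s\theta_j)
\]
lies in $\Sigma$, because its imaginary part is between $0$ and
$\theta_j(1-\cos s\theta_j)$. Moreover $d_j(1)=0$ and
$d_j(-s)=\overline{d_j(s)}$. By~(\ref{ubound}), $d_j(u_j)\in\Sigma$ whenever
$|u_j|>1$. If this happened for some $j$, then $\Delta(i\nu)\in\Sigma$
by~(\ref{lattice}), and~(\ref{mean}) would give
$\sigma=-\re(\Delta(i\nu)/M)<0$. Hence $u\in\{\pm1\}^n$, and~(\ref{mean}) gives
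$\lambda=i\nu$.
\end{proof}

If $c_0>\sum|c_j|$, then~(\ref{damped}) is asymptotically stable for all
delays. The next theorem concerns an explicit neighbourhood of this region.
By~(\ref{kappa}), the equation of Theorem~\ref{thm:exp} satisfies its
hypotheses, so the bound is attained for every $n$.

\begin{theorem}\label{thm:parity}
Suppose that $c_1,\dots,c_n$ are nonzero and that
\[
\sum_{j=1}^n|c_j|-c_0\leq\Big(1-\frac1{\sqrt2}\Big)\min_{1\leq j\leq n}|c_j| .
\]
If~(\ref{damped}) has no eigenvalue with positive real part, then it has at
most $2^n$ critical eigenvalues, and they are simple.
\end{theorem}

\begin{proof}
Write $c_j=-(-1)^{\epsilon_j}|c_j|$ with $\epsilon_j\in\{0,1\}$. For
$0<b_j\leq|c_j|$, let
\[
\Delta_b(\lambda)=\lambda+c_0-\sum_{j=1}^nb_j(-1)^{\epsilon_j}e^{-\lambda\tau_j}.
\]
At a zero $\lambda$ of $\Delta_b$ with $\re\lambda\geq0$, write
$(-1)^{\epsilon_j}e^{-\lambda\tau_j}=\rho_je^{i\varphi_j}$ with $0<\rho_j\leq1$ and
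$\varphi_j\in(-\pi,\pi]$. Then
\[
\sum_{j=1}^n(|c_j|-b_j\rho_j\cos\varphi_j)\leq\sum_{j=1}^n|c_j|-c_0 .
\]
The terms on the left are nonnegative, so $b_j\rho_j\cos\varphi_j\geq|c_j|/\sqrt2$
and $|\varphi_j|\leq\pi/4$. Hence
$\Delta_b'(\lambda)=1+\sum b_j\tau_j\rho_je^{i\varphi_j}$ lies in $\Sigma$ and has
modulus at least $1$. In particular, $\lambda$ is simple.

A critical eigenvalue $i\omega$ of~(\ref{damped}) determines a vector $k\in\Z^n$
by $\omega\tau_j+\varphi_j=\pi\epsilon_j+2\pi k_j$. If there are more than $2^n$
critical eigenvalues, then two of them, $i\omega$ and $i\omega'$, have vectors
which are congruent modulo $2$. For $\lambda_0=i(\omega+\omega')/2$ we then have
\[
(-1)^{\epsilon_j}e^{-\lambda_0\tau_j}=e^{i(\varphi_j+\varphi_j')/2}.
\]
The average of the two characteristic equations therefore says that
\[
\Delta_b(\lambda_0)=0,\qquad b_j=|c_j|\cos\frac{\varphi_j-\varphi_j'}2 .
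\]
Since $\omega\neq\omega'$, some $\varphi_j$ differs from $\varphi_j'$, and for this
index $b_j<|c_j|$.

Now move $b$ at constant speed along the segment to $(|c_1|,\dots,|c_n|)$, and
follow the zero $\lambda_0$. As long as it is in the closed right half-plane it
is simple, and its velocity
\[
\dot\lambda=\frac{\sum_j\dot b_j\rho_je^{i\varphi_j}}{\Delta_b'(\lambda)}
\]
is bounded and has positive real part. So it can be followed along the whole
segment, and it ends at an eigenvalue of~(\ref{damped}) with positive real
part. This is a contradiction.
\end{proof}

\subsection{Example: simultaneous Hopf bifurcations}

\begin{example}
For $n=3$, the delays of Theorem~\ref{thm:exp} are $6\pi/7$, $2\pi/15$ and
$2\pi/211$. We have $w=(3165,1477,105)$, and the critical frequencies are
$1583$, $1793$, $4537$ and $4747$. Each further delay doubles their number.

For any $n$, consider the nonlinear equation
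\[
\dot x(t)=(\alpha-c_0)x(t)-\sum_{j=1}^nc_jx(t-\tau_j)
+g(x(t),x(t-\tau_1),\dots,x(t-\tau_n)),
\]
where $g$ is smooth, $g(0)=0$ and $Dg(0)=0$. At $\alpha=0$, the origin has a
locally attracting centre manifold of dimension $2^n$. By~(\ref{simple}),
$d\lambda/d\alpha=1/\Delta'(\lambda)$ has positive real part at each critical
eigenvalue. So the origin is asymptotically stable for small $\alpha<0$, and
all $2^n$ eigenvalues cross the axis transversally at $\alpha=0$.

By~(\ref{sylvester}), $w_2+\cdots+w_n<w_1/2$, so the ratio of two critical
frequencies is less than $3$. It is not $2$, because each frequency is $\pm1$
modulo $7$ by~(\ref{congruence}). The Hopf bifurcation
theorem~\cite[Chapter 11]{HL} therefore applies to each pair, and $2^{n-1}$
distinct branches of periodic solutions bifurcate at $\alpha=0$.
\end{example}

If stability is not required, the same behaviour is found near any given
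delays.

\begin{corollary}\label{cor:dense}
For $n\geq2$, the set of $\tau\in\R_+^n$ with $N(\tau)\geq2^{n-2}$ is dense.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:exp} with $n-1$ in place of $n$, and regard the undelayed
term as having delay $0$. We obtain an equation~(\ref{dde}) with a delay vector
$\tau^*$ and $2^{n-2}$ integer critical frequencies. They remain critical if
$\tau^*$ is replaced by $\tau^*+2\pi k$, where $k$ has positive integer entries.
The positive multiples of these vectors are dense in $\R_+^n$.
\end{proof}

In spite of this, the delays which allow more than $n$ critical frequencies
form a set of measure zero. The proof uses different tools, and we give it in
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:generic}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] For Lebesgue almost every $\tau\in\R_+^n$, we have $N(\tau)=n$.
\item[(ii)] For Lebesgue almost every $\omega\in\R_+^{n+1}$, no
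equation~(\ref{dde}) has all of $\omega_1,\dots,\omega_{n+1}$ as critical
frequencies.
\end{enumerate}
\end{theorem}

\section{Exceptional delays}\label{sec:exceptional}

\subsection{Nonresonant frequencies}

The frequencies in Theorem~\ref{thm:exp} are all resonant. We now show that
resonance is not needed to exceed the bound $n$.

\begin{theorem}\label{thm:nonres}
Consider equations~(\ref{dde}) with $n$ positive delays.
\begin{enumerate}
\item[(i)] If $n\geq2$, the $(2n-1)$-tuples of critical frequencies of these
equations are dense in $\R_+^{2n-1}$.
\item[(ii)] If $n\geq3$, one of these equations has $2n-2$ critical frequencies
which are linearly independent over $\Q$.
\end{enumerate}
\end{theorem}

In particular, the bound of two pairs for two delays, which is quoted
in~\cite{BL}, holds for almost all delays but not for all. As in~\cite{CL,BL},
the proof combines the implicit function theorem with the density of irrational
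flows on a torus. We keep one delay $T$ in reserve. For
$\eta=(a_1,\dots,a_m,\tau_1,\dots,\tau_{m-1})$, let
\[
F(\omega;\eta)=\frac1{a_m}\Big(i\omega-\sum_{j<m}a_je^{-i\omega\tau_j}\Big).
\]
With $\tau_m=T$, the frequency $\omega$ is critical if and only if
$F(\omega;\eta)=e^{-i\omega T}$. The following lemma deals with the modulus of
this equation.

\begin{lemma}\label{lem:modulus}
Let $m\geq2$. For a dense set of $\omega\in\R_+^{2m-1}$ there is
$\eta\in\R_+^{2m-1}$, with distinct delays, such that $|F(\omega_k;\eta)|=1$ for
all $k$, the gradients $\nabla_\eta\log|F(\omega_k;\eta)|$ are linearly
independent, and $|F(\omega_{2m};\eta)|=1$ for some further number
$\omega_{2m}$ larger than all the $\omega_k$.
\end{lemma}

\begin{proof}
Let $B\subset\R_+^{2m-1}$ be nonempty, open and bounded, and choose $A$ with
$B\subset(0,A)^{2m-1}$. Put $a_m=A$ and $a_j=A/(m-1)$ for $j<m$. On the torus
$|y_1|=\cdots=|y_{m-1}|=1$, the function $f(y)=|A+\sum_{j<m}a_jy_j|$ has range
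$[0,2A]$ and a single zero. If $\omega=f(y)>0$, define $\zeta(y)$, of modulus
$1$, by $i\omega=\zeta(A+\sum_{j<m}a_jy_j)$. When $e^{-i\omega\tau_j}=\zeta y_j$
for all $j<m$, we have $F=\zeta$ and
\[
\nabla_\eta\log|F|=-\frac1A\Big((\re y_j)_{j<m},\ 1,\ (a_jf(y)\im y_j)_{j<m}\Big).
\]
These $2m-1$ functions of $y$ are linearly independent, as one sees by
separating those which are even and odd under $y\mapsto\bar y$. So the
determinant of their values at points $y^1,\dots,y^{2m-1}$ is not identically
zero. It is analytic on the connected set where all $f(y^k)>0$, and so are the
nonconstant functions $\sum l_kf(y^k)$ with $l\in\Z^{2m-1}\setminus\{0\}$. Hence
we can choose the points so that the determinant is nonzero, the numbers
$\omega_k=f(y^k)$ are rationally independent, and $\omega\in B$.

The system
\[
\Big|i\omega_k-\sum_{j<m}a_jZ_{kj}e^{-i\omega_k\sigma_j}\Big|=a_m,\qquad
k=1,\dots,2m-1,
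\]
in the unknowns $(a,\sigma)$ now has a nondegenerate solution, with $\sigma=0$,
for the parameters $Z_{kj}=\zeta(y^k)y^k_j$. This solution persists for nearby
$Z$. Choose $\omega'\in(A,2A)$ rationally independent of the $\omega_k$. By
Kronecker's theorem there are large, widely separated delays $\tau_j$ for which
$e^{-i\omega_k\tau_j}$ is as close as we wish to $\zeta(y^k)y_j^k$, and
$e^{-i\omega'\tau_j}$ to $i$. Small corrections of the $a_j$ and $\tau_j$ then
give the first two properties. Finally, $|F(\omega';\eta)|$ is close to
$(\omega'-A)/A<1$, while $|F|\to\infty$ as $\omega\to\infty$. This gives
$\omega_{2m}>\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonres}]
(i) Take $\omega^0$ and $\eta^0$ from Lemma~\ref{lem:modulus} with $m=n$. For
$\omega$ near $\omega^0$, the implicit function theorem gives real analytic
functions $\eta(\omega)$ and $\psi(\omega)$ with
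$F(\omega_k;\eta(\omega))=e^{i\psi_k(\omega)}$. It remains to solve
\begin{equation}\label{long}
\omega=\frac{2\pi l-\psi(\omega)}T
\end{equation}
for some integer vector $l$. Choose $l$ with $2\pi l/T=\omega^0+O(1/T)$. For
large $T$, the right side is a contraction of a small closed ball about
$\omega^0$, and its fixed point tends to $\omega^0$ as $T\to\infty$.

(ii) Apply the lemma with $m=n-1$, let $r=2m$, and let $\omega^0\in\R_+^r$
consist of all the frequencies it provides. They are distinct. Add a term
$b\,x(t-s)$ to the equation, and define, near $(\omega^0,\eta^0)$ and $b=0$,
\[
L_k=\log\Big(F(\omega_k;\eta)-\frac b{a_m}e^{-i\omega_ks}\Big),\qquad k=1,\dots,r .
\]
At the base point, $\partial_bL_k=A_k(s)+iB_k(s)$ is a nonzero multiple of
$e^{-i\omega_k^0s}$. So the $2r$ real functions $A_k,B_k$ are linearly
independent on every interval. The Jacobian determinant of $(\re L_k)$ with
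respect to $(\eta,b)$ is $J(s)=\sum\gamma_kA_k(s)$, where $\gamma_r\neq0$ by the
lemma. Fix a compact interval $I\subset\R_+$ which avoids the delays and the
zeros of $J$. For $\omega$ near $\omega^0$ and $s\in I$, solve the equations
$\re L_k=0$ for $(\eta,b)$, and let $\psi_k(\omega,s)$ be the resulting value of
$\im L_k$.

We claim that $1,\psi_1(\omega^*,\cdot),\dots,\psi_r(\omega^*,\cdot)$ are linearly
independent on $I$ for some $\omega^*$ near $\omega^0$. Obtain $\omega^*$ by
changing only the last coordinate of $\omega^0$ slightly. Then
$\delta=\log|F(\omega_r^*;\eta^0)|$ is small and nonzero. At $(\eta^0,0)$ the
vector $(\re L_k)$ equals $(0,\dots,0,\delta)$, so the solution satisfies
$(\eta-\eta^0,b)=O(\delta)$. Linearizing, we obtain from Cramer's rule and from
the first $r-1$ equations
\[
b=-\frac{\gamma_r\delta}{J(s)}+o(\delta),\qquad
\eta-\eta^0=b\sum_{l<r}A_l(s)v_l+o(\delta),
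\]
uniformly on $I$, with constant vectors $v_l$. Thus, as $\omega^*\to\omega^0$,
\[
\frac{\psi_k(\omega^*,s)-\arg F(\omega_k^*;\eta^0)}\delta\longrightarrow
-\frac{\gamma_r}{J(s)}\Big(B_k(s)+\sum_{l<r}M_{kl}A_l(s)\Big)
\]
uniformly, with constants $M_{kl}$. After multiplication by $J$, one sees that
these limits and the function $1$ are linearly independent. Linear independence
is preserved by uniformly small perturbations, so the claim follows.

Now solve~(\ref{long}) near $\omega^*$, with $s$ as a parameter and $l$
independent of $s$. The solution $\omega(s)$ is analytic and tends uniformly to
$\omega^*$ as $T\to\infty$. For large $T$, the functions $1$ and
$\psi_k(\omega(s),s)=2\pi l_k-T\omega_k(s)$ are still linearly independent.
Hence so are $\omega_1(s),\dots,\omega_r(s)$. Each nontrivial rational relation
between them holds for only finitely many $s\in I$, and we choose $s$ outside
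the resulting countable set.
\end{proof}

\subsection{Upper bounds}

We use two theorems of Amoroso and Viada, which sharpen results of Evertse,
Schlickewei and Schmidt~\cite{ESS} and of Schmidt~\cite{Schmidt}.
\begin{enumerate}
\item[(A)] Let $\beta_1,\dots,\beta_k\in\C^*$, and let $\Gamma\subset(\C^*)^k$ be
a finitely generated group of rank $\rho$. Up to proportionality, the equation
$\sum\beta_lx_l=0$ has at most $(8k)^{4(k-1)^4(k+\rho)}$ solutions in $\Gamma$
with no vanishing proper subsum (\cite{AV09}, \cite[Lemma 2.1]{AV11}).
\item[(B)] The zeros of a nonzero complex linear recurrence sequence of order
$k$ form a union of at most $\exp\exp(70k)$ arithmetic progressions and single
integers~\cite[Theorem 1.1]{AV11}.
\end{enumerate}
Schanuel's conjecture asserts that $\td_\Q\Q(x_1,\dots,x_k,e^{x_1},\dots,e^{x_k})\geq k$
whenever $x_1,\dots,x_k\in\C$ are linearly independent over $\Q$. Put
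\[
C(n,\rho)=4^n(16n)^{64n^4(2n+\rho)}\exp\exp(70(n+2)).
\]
Part (i) below is analogous to a result of Kurasov and Sarnak~\cite{KS} on
zeros of exponential sums.

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item[(i)] A $\Q$-subspace of $\R$ of dimension $\rho$ contains at most
$C(n,\rho)$ critical frequencies of~(\ref{dde}).
\item[(ii)] If Schanuel's conjecture holds, then $N(\tau)\leq2^nC(n,2n^2)$ for
every $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first equation of~(\ref{reim}) has the form
$\sum\beta_le^{i\omega\sigma_l}=0$, with at most $2n$ distinct real exponents
$\sigma_l$ and nonzero $\beta_l$. For each critical frequency in the subspace,
choose a minimal nonempty vanishing subsum. It has at least two terms. By (A),
the frequencies fall into at most $4^n(16n)^{64n^4(2n+\rho)}$ classes, where
frequencies in one class give proportional solutions for the same subsum. If
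$\sigma\neq\sigma'$ are exponents of this subsum, the class lies in a
progression $\omega_0+h\Z$ with $h=2\pi/(\sigma-\sigma')$. The sequence
$k\mapsto\Delta(i\omega_0+ikh)$ is a linear recurrence of order at most $n+2$
with finitely many zeros. By (B), it has at most $\exp\exp(70(n+2))$ zeros.

(ii) For each critical frequency $\omega$, choose a minimal set $J$ of indices
with
\begin{equation}\label{minimal}
i\omega=\sum_{j\in J}a_je^{-i\omega\tau_j}.
\end{equation}
Let $\Omega$ be the set of frequencies with a given $J$. By (i), it suffices to
show that $\Omega$ has rank at most $2n^2$ over $\Q$.

For $S\subset\Omega$, let $E_S$ be the $\Q$-span of the numbers $\omega\tau_j$,
with $\omega\in S$ and $j\in J$. Let $K_S$ be the algebraic closure of the field
generated by the coefficients, the delays and $e^{iE_S}$. By~(\ref{minimal}),
$E_S\subset K_S$. Thus Schanuel's conjecture gives
\[
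\delta(S):=\td_\Q K_S-\dim E_S\geq0,
\]
while $\delta(\emptyset)\leq2n$. We claim that $\delta(S\cup\{\omega\})<\delta(S)$
if $\omega\in\Omega$ and $\omega\tau_j\notin E_S$ for some $j\in J$.

Choose a basis $y_1,\dots,y_e$ of $E_{S\cup\{\omega\}}$ modulo $E_S$ such that
$\omega\tau_j\in m_j\cdot y+E_S$ with $m_j\in\Z^e$. Then
$e^{-i\omega\tau_j}=\gamma_jY^{m_j}$, where $Y_l=e^{-iy_l}$ and $\gamma_j\in K_S^*$.
If the claim fails, $Y_1,\dots,Y_e$ are algebraically independent over $K_S$.
The real part of~(\ref{minimal}) is then an identity of Laurent polynomials,
\[
\sum_{j\in J}a_j(\gamma_jY^{m_j}+\gamma_j^{-1}Y^{-m_j})=0 .
\]
Some $m_j$ is nonzero, and its term can only cancel if $m_j=\pm m_l$ for some
$l\neq j$. So $\omega(\tau_j\mp\tau_l)\in E_S$, and therefore $\omega\in K_S$. Now
(\ref{minimal}) is also an identity of Laurent polynomials, and its terms with
$m_j\neq0$ add up to zero. This contradicts the minimality of $J$ and proves
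the claim.

It follows that there is a set $S$ of at most $2n$ elements with
$\tau_j\Omega\subset E_S$ for all $j\in J$. Since $\dim E_S\leq2n^2$, and some
$\tau_j$ with $j\in J$ is nonzero, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:generic}}\label{sec:proof}

For distinct positive numbers $\omega_1,\dots,\omega_r$, consider the curve
\[
u(t)=(\cos\omega_1t,\dots,\cos\omega_rt)\in\C^r,\qquad t\in\C .
\]
If the $\omega_k$ are critical frequencies, then $u(\tau_1),\dots,u(\tau_n)$ are
linearly dependent by~(\ref{reim}). We need two lemmas. The first says that,
for fixed frequencies, large families of such dependences are of a very simple
kind. The second passes from a family in which the frequencies move to one in
which they are fixed.

\begin{lemma}\label{lem:secant}
Let $0\leq m\leq r-2$. Let $S$ be an irreducible complex analytic germ in
$\C^n$, of dimension at least $m$, on which $u(t_1),\dots,u(t_n)$ have rank at
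most $m$. Then $\dim S=m$. After renumbering the coordinates, for each $l>m$ one
of the following holds on $S$:
\begin{enumerate}
\item[(a)] $u(t_l)=0$;
\item[(b)] $t_l=\pm t_j+\gamma$ for some $j\leq m$ and a constant $\gamma$, and
there is $b\in\{1,-1\}$ with $e^{i\omega_k\gamma}=b$ for all $k$. In this case
$u(t_l)=b\,u(t_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $u$ are linearly independent functions. By the Wronskian
criterion, if $V\subset\C^r$ is a subspace of codimension at least $k$, then
$u(t),\dots,u^{(k-1)}(t)$ are independent modulo $V$ for generic $t$. Applying
this repeatedly, we see that $u(t_1),\dots,u(t_{m+1})$ are generically
independent. The same is true of $u(t_1),\dots,u(t_m)$ together with any one or
two of $u'(t_1),\dots,u'(t_m)$.

If $\dim S>m$, some $m+1$ coordinates would vary freely on $S$, and the rank
would exceed $m$. So $\dim S=m$. If $m=0$, then (a) holds for all $l$.
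Otherwise, after renumbering, an open part of $S$ is a graph over a polydisc in
$t_1,\dots,t_m$ on which $u(t_1),\dots,u(t_m)$ are independent. Fix $l>m$ and
write
\[
t_l=\phi(t_1,\dots,t_m),\qquad u(\phi)=\sum_{j=1}^mb_j\,u(t_j),
\]
with holomorphic $b_j$. Differentiation gives
\begin{equation}\label{terracini}
(\partial_j\phi)\,u'(\phi)\equiv b_j\,u'(t_j)
\quad\mbox{modulo } u(t_1),\dots,u(t_m).
\end{equation}
By the independence noted above, at most one $b_j$ is not identically zero. If
there is none, we have (a). If there is one, then~(\ref{terracini}) shows that
$\phi$ is a nonconstant function of the corresponding $t_j$ alone. Hence
$v(t):=u(\phi(t))=b(t)u(t)$ with $b\not\equiv0$.

Let $W=\operatorname{diag}(\omega_k^2)$. From $u''=-Wu$ we get
$v''=(\phi''/\phi')v'-\phi'^2Wv$. Substituting $v=bu$ gives
\[
b(1-\phi'^2)\,u''+\Big(2b'-b\frac{\phi''}{\phi'}\Big)u'
+\Big(b''-b'\frac{\phi''}{\phi'}\Big)u=0 .
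\]
As $r\geq3$, the vectors $u,u',u''$ are generically independent. So $\phi'=\pm1$
and $b$ is constant. The identity $\cos\omega_k(\pm t+\gamma)=b\cos\omega_kt$ now
gives (b). The relations extend to all of $S$ by irreducibility.
\end{proof}

\begin{lemma}\label{lem:freeze}
Let $a_j,\tau_j$ $(j\leq n)$ and $\omega_k$ $(k\leq r)$ be real analytic functions
on a ball $U\subset\R^\mu$, with the $\omega_k$ everywhere distinct and positive,
and each satisfying~(\ref{reim}). Suppose that the $\mu$ coordinates of $U$ are
among the $\tau_j$ and $\omega_k$. Let $m$ be the generic rank of the matrix
$(\cos\omega_k\tau_j)$.

For almost every point of $U$, with values $\tau^0$ and $\omega^0$, there is an
irreducible complex analytic germ $S\subset\C^n$ at $\tau^0$ such that
$\dim S\geq m+\mu-n$ and $(\cos\omega_k^0t_j)$ has rank at most $m$ on $S$.
\end{lemma}

\begin{proof}
We work in the fraction field $K$ of the complex-valued analytic functions on
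$U$. Ax's theorem~\cite[Theorem 3]{Ax} states that if analytic functions
$x_1,\dots,x_D$ are linearly independent over $\Q$ modulo constants, and their
Jacobian has rank $\mu'$, then $\td_\C\C(x,e^{ix})\geq D+\mu'$. There are
$\mu-\mu'$ independent $K$-linear combinations of the coordinate derivations
which vanish on $\C(x,e^{ix})$. So $\mu-\mu'$ of the coordinates are
algebraically independent over this field, and adjoining the coordinates gives
transcendence degree at least $D+\mu$.

Put $z_{kj}=e^{i\omega_k\tau_j}$. Regard $\omega$ as a row and $\tau$ as a column,
and let $Q$ be the group of integer $r\times n$ matrices $q$ for which the
function $\omega q\tau$ is constant. With $D=rn-\operatorname{rank}Q$, the
preceding paragraph gives
\begin{equation}\label{ax}
\td_\C\C(z,\omega,\tau)\geq D+\mu .
\end{equation}

We now estimate the left side from above, in three steps. First, the monomials
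$z^q$, $q\in Q$, are constant. Their values define a coset ${\cal T}$ of a
subtorus of $(\C^*)^{rn}$, of dimension $D$. Let ${\cal Z}\subset{\cal T}$ be the
Zariski closure of $z(U)$. It is irreducible, and if $c$ is its codimension in
${\cal T}$, then $\td_\C\C(z)=D-c$.

Second, $a$ lies in the kernel of $(\cos\omega_k\tau_j)$. This kernel has
dimension $n-m$ and is defined over $\C(z)$. By the second equation
of~(\ref{reim}), each $\omega_k$ belongs to $\C(z,a)$. So adjoining $\omega$ adds
at most $n-m$ to the transcendence degree.

Third, let $d$ be the rank over $K$ of the vectors $\omega q$, $q\in Q$. They give
$d$ independent linear equations for $\tau$ over $\C(\omega)$, so adjoining $\tau$
adds at most $n-d$. Comparing with~(\ref{ax}), we find
\begin{equation}\label{count}
n-d-c\geq m+\mu-n .
\end{equation}

At almost every point of $U$, the value of $z$ is a nonsingular point of
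${\cal Z}$. Fix such a point. The affine space
\[
{\cal A}=\{t\in\C^n:\ \omega^0q\,t=\omega^0q\,\tau^0\ \mbox{ for all } q\in Q\}
\]
has dimension at least $n-d$, and the map $t\mapsto(e^{i\omega_k^0t_j})$ sends it
into ${\cal T}$. Near $\tau^0$, the preimage of ${\cal Z}$ in ${\cal A}$ is
defined by $c$ holomorphic equations. Let $S$ be an irreducible component of
this germ. It has dimension at least $n-d-c$, and~(\ref{count}) applies. The
rank condition holds on $S$ because the minors of order $m+1$ of
$(z_{kj}+z_{kj}^{-1})$ vanish on ${\cal Z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $r=n+1$, and let $X$ be the set of $(a,\tau,\omega)$ such that
$\omega_1,\dots,\omega_r$ are distinct positive solutions of~(\ref{reim}). It is a
real analytic subset of an open set, so it is a countable union of analytic
submanifolds. By Sard's theorem, the image of $X$ under the projection to
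$\tau$, or to $\omega$, has measure zero unless this projection has an analytic
section over some ball $U$. For any such section $a\neq0$, so the rank $m$ in
Lemma~\ref{lem:freeze} satisfies $m\leq n-1\leq r-2$.

A section over a ball of frequencies has $\mu=n+1$. Lemma~\ref{lem:freeze} then
gives a germ of dimension at least $m+1$, contrary to Lemma~\ref{lem:secant}.
This proves (ii).

Suppose next that there is a section over a ball of delays. Shrink the ball so
that each $a_j$ vanishes identically or nowhere. Discard the vanishing terms and
hold their delays fixed. With $n$ now denoting the number of remaining terms,
we have $\mu=n$, $r\geq n+1$, and no $a_j$ vanishes. Choose $\tau^0$ as in
Lemma~\ref{lem:freeze}, with rationally independent entries, and such that
$(\cos\omega_k^0\tau_j^0)$ has rank exactly $m$. If $n=2$, we also require that
$\theta=\pi\tau_1^0/(\tau_1^0+\tau_2^0)$ satisfy
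\begin{equation}\label{sinc}
\frac{\sin k\theta}k\neq\frac{\sin l\theta}l\qquad\mbox{for all integers } k>l\geq1 .
\end{equation}
These conditions exclude only a set of measure zero. From now on all functions
are evaluated at $\tau^0$.

By Lemma~\ref{lem:secant}, each $l>m$ provides a number $L_l$, equal to
$2\tau_l$ or to $\tau_l\mp\tau_j$ with $j\leq m$, such that $\omega_kL_l\in\pi\Z$
for all $k$. Two such numbers would have a rational ratio, which the rational
independence of the delays forbids. So $m=n-1$, and the kernel of
$(\cos\omega_k\tau_j)$ is spanned by $a$, which has no zero entry. But
Lemma~\ref{lem:secant} gives a kernel vector with only one or two nonzero
entries. Hence either $n=1$, or $n=2$ and case (b) holds.

If $n=1$, every critical frequency equals $|a_1|$, contrary to $r\geq2$. In the
other case $\tau_2=\pm\tau_1+\gamma$ and $a_1+ba_2=0$, so
\[
i\omega_k=a_1\big(e^{-i\omega_k\tau_1}-e^{\mp i\omega_k\tau_1}\big).
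\]
The upper sign gives $\omega_k=0$. With the lower sign,
$\omega_k=\pi l_k/(\tau_1+\tau_2)$ for distinct positive integers $l_k$, and
$\omega_k=-2a_1\sin l_k\theta$. This contradicts~(\ref{sinc}). We conclude that
$N(\tau)\leq n$ for almost every $\tau$.

It remains to show that $N(\tau)\geq n$ when the delays are rationally
independent. We use the base point of Buono and LeBlanc~\cite{BL}, exchanging
the roles of frequencies and delays. Let ${\cal I}=(\epsilon_{kj})$ be an
invertible $n\times n$ matrix with entries $\pm1$. Choose $\hat v\in\R_+^n$, with
distinct entries, so that $\hat b={\cal I}^{-1}\hat v$ satisfies
\[
e_k:=\sum_{j=1}^n\epsilon_{kj}\tau_j\hat b_j\neq0,\qquad k=1,\dots,n .
\]
This is possible because each $e_k$ is a nonzero linear form in $\hat v$.
Consider the system
\begin{equation}\label{dual}
\sum_{j=1}^nb_jZ_{kj}e^{-i\xi_k\tau_j}=i(v_k+\varepsilon\xi_k),\qquad k=1,\dots,n,
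\end{equation}
for $(b,\xi)\in\R^{2n}$. When $(Z,v,\varepsilon)=(i{\cal I},\hat v,0)$, it has the
solution $(\hat b,0)$. The derivative there is the invertible map
$(\dot b,\dot\xi)\mapsto i{\cal I}\dot b+(e_k\dot\xi_k)_k$. So~(\ref{dual}) has a
nearby solution for all nearby parameters.

The flow $\nu\mapsto(e^{-i\nu\tau_j})_j$ on the torus is minimal, so it visits
every nonempty open set with bounded gaps. For small $\varepsilon>0$ we can
therefore choose $\nu_k=\hat v_k/\varepsilon+O(1)$ such that
$Z_{kj}=e^{-i\nu_k\tau_j}$ lies in a prescribed neighbourhood of
$i\epsilon_{kj}$. Solve~(\ref{dual}) with $v_k=\varepsilon\nu_k$. For
$a=b/\varepsilon$, the numbers $\nu_k+\xi_k$ are $n$ distinct critical
frequencies.
\end{proof}

\section{Conclusion}

A scalar equation with $n$ typical delays has at most $n$ pairs of nonzero
critical eigenvalues, whatever its coefficients, and this number is attained.
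Special delays allow $2n-2$ nonresonant pairs and exponentially many resonant
pairs, and the latter can occur on the stability boundary. In particular, the
number of delays does not give a polynomial bound for the dimension of an
attracting centre manifold.

The main question left open is whether $\sup_\tau N(\tau)$ is finite without
assuming Schanuel's conjecture. By Theorem~\ref{thm:upper}, this is equivalent
to bounding the number of rationally independent critical frequencies in terms
of $n$. The equation has $2n-1$ parameters once time is rescaled, and it is
natural to ask whether $2n-1$ is the exact bound. Even under Schanuel's
conjecture, a gap remains between the exponential lower bound of
Corollary~\ref{cor:dense} and the doubly exponential upper bound.

One may also ask for the analogue of Theorem~\ref{thm:generic} when one delay is
fixed at zero, or for systems of equations. Finally, the nonlinear dynamics at
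the points of Theorem~\ref{thm:exp} remain to be studied. We do not know how
many of the $2^{n-1}$ bifurcating periodic solutions can be stable at the same
time.

\end{document}
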